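# An explicit weight bijection for $p$-solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puig proved that the simple modules of a $p$-solvable group are in natural bijection with its weights, and he related the weight of a module to its multiplicity module. We give a short proof of a sharper statement. The weight of a simple module $M$ with vertex $R$ is $(R,\Psi_R M)$, where $\Psi_R$ is an explicit functor built from the generic element of the augmentation ideal of an elementary abelian $p$-group. No polarization is chosen, and Dade's splitting theorem is not assumed.

## 1. Introduction

### Conventions

Let $k$ be an algebraically closed field of characteristic $p$. All representations are finite-dimensional.

A *$k^*$-group* is a group $G$ containing $k^*$ as a central subgroup of finite index. The order $|G|$ and the terms "$p'$-group" and "$p$-solvable" refer to $G/k^*$. A *$G$-module* is a representation in which $k^*$ acts by scalar multiplication, that is, a module for the twisted group algebra $k_*G$. An ordinary finite group $\Gamma$ corresponds to $G=k^*\times\Gamma$. Every $p$-subgroup of $G/k^*$ lifts uniquely to a $p$-subgroup of $G$. Other subgroups are understood to contain $k^*$. Blocks are primitive central idempotents.

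A *weight* is a pair $(R,U)$, where $R$ is a $p$-subgroup and $U$ is a simple projective $N_G(R)/R$-module, taken up to isomorphism. Write $\mathrm{Irr}(G)$ for the set of isomorphism classes of simple modules and $\mathrm{Wgt}(G)$ for the set of conjugacy classes of weights. For a central idempotent $c$ of $k_*G$, the subsets $\mathrm{Irr}(G,c)$ and $\mathrm{Wgt}(G,c)$ are defined by $cM=M$ and $\mathrm{Br}_R(c)U=U$, respectively.

Let $M$ be indecomposable with vertex $R$ and source $E$, and let $N=N_G(R)_E$ be the stabilizer of the isomorphism class of $E$. The summand $E$ of $\mathrm{Res}_RM$ determines a simple quotient $\mathrm{End}_k(V)$ of $\mathrm{End}_{kR}(M)$, on which $N/k^*R$ acts by conjugation. The *multiplicity module* of $M$ is $V$, regarded as a module for the $k^*$-group
$$\widehat N=\{(x,a)\in N/k^*R\times \mathrm{GL}(V): a \text{ induces the action of } x\}.$$
A *splitting* is an isomorphism of $k^*$-groups $N/R\to\widehat N$ inducing the identity on $N/k^*R$.

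### Previous results

Alperin [1] conjectured that $|\mathrm{Irr}(G,b)|=|\mathrm{Wgt}(G,b)|$ for each block $b$. For $p$-solvable groups this is due to Okuyama (unpublished); see also Isaacs–Navarro [12] and Barker [3]. Navarro [15] found a natural bijection for groups of odd order.

For a $p$-solvable $k^*$-group, Puig [21, 1.6 and Theorems 6.5 and 7.19] constructed a natural bijection $\mathrm{Irr}(G)\to\mathrm{Wgt}(G)$ preserving blocks and vertices. It depends on a *polarization*, which is a coherent system of splittings. He also showed that, if $M$ corresponds to $(R,U)$, then
$$U\cong \mathrm{Ind}_{N_0/R}^{N_G(R)/R}W,\qquad V\cong \mathrm{Ind}_{N_0/R}^{N/R}(k_\theta\otimes W) \tag{1}$$
for some subgroup $R\le N_0\le N$, some simple projective $N_0/R$-module $W$ and some linear character $\theta$. His proof uses the structure of source algebras of blocks of $p$-solvable groups.

Later, Turull [25] obtained Galois-equivariant bijections, and Huang and Li [11] showed that these can be chosen with $\dim U\le\dim M$. Automorphism-equivariant bijections also follow from the reduction theorem of Martínez, Rizo and Rossi [14], which extends those of Navarro–Tiep [17] and Späth [22]. A recent preprint [18] announces the numerical conjecture for all finite groups. That numerical statement does not give naturality or (1).

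All the equivariant proofs for $p$-solvable groups known to me have two substantial parts. The first is Dade's splitting theorem for endo-permutation modules, or a refinement of it; see [8], [19], [24], [20, Theorem 9.21], [13, Theorem 7.9.1] and [10]. The second is the verification that the choices in an inductive construction are compatible with automorphisms and blocks.

### What is new

**Theorem A.** *Let $G$ be a $p$-solvable $k^*$-group. For each $p$-subgroup $R$, Section 3 defines, without any choices, a $k$-linear functor $\Psi_R$ from $G$-modules to $N_G(R)/R$-modules. For a simple $G$-module $M$ with vertex $R$, source $E$ and multiplicity module $V$, put $U=\Psi_RM$.*

1. *The pair $(R,U)$ is a weight, and $M\mapsto(R,U)$ is a bijection $\Omega_G:\mathrm{Irr}(G)\to\mathrm{Wgt}(G)$. The source $E$ is an endo-permutation module.*
2. *The bijection preserves blocks and commutes with all isomorphisms of $k^*$-groups. It also commutes with group isomorphisms that restrict to a field automorphism on $k^*$.*
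3. *There is a canonical splitting for which*
$$U\cong\mathrm{Ind}_{N_G(R)_E/R}^{N_G(R)/R}V.$$
*For an arbitrary splitting, and so for any polarization, (1) holds with $N_0=N_G(R)_E$.*

The formula $U=\Psi_RM$ and the sharpening in (3) are new to my knowledge, as is the proof. Lemma 1 replaces Dade's splitting theorem by a direct computation. The compatibility checks are unnecessary because the bijection is given by a functor. Besides linear algebra and unique factorization in a polynomial ring, the proof uses only the textbook facts of Section 2.

Puig passes through an auxiliary third set, the Fitting block sequences. We do not need them, but Section 6 recovers that parameterization as a corollary. We do not claim that $\Omega_G$ equals Puig's map for a particular polarization, and we do not treat the comparison with [15] in his appendix.

Several ideas are borrowed. The two cases of our induction are Fong's classical reductions. Generic elements come from Carlson's rank varieties [6] and the generic Jordan types of Friedlander, Pevtsova and Suslin [9]. Subquotients of the generic operator are used to construct vector bundles in [4]. On endo-permutation modules, our functor is a canonical form of Dade's slash construction [7]; compare Biland [5].

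## 2. Standard facts

The following facts can be found in [13], [16] and [23]. They hold for $k^*$-groups because $G=k^*\Gamma$ for a finite group $\Gamma$, and $k_*G$ is then a direct factor of $k\Gamma$.

**(F1) Brauer quotients.** For a $p$-group $P$ and a $kP$-module $S$, put
$$S(P)=S^P\Big/\sum_{Q<P}\mathrm{Tr}_Q^P(S^Q).$$
If $S$ has a $P$-stable basis, the fixed basis elements give a basis of $S(P)$. In that case $\dim S(P)\equiv\dim S \pmod p$, and for $Q\trianglelefteq P$ the module $S(Q)$ is a permutation module with $S(Q)(P/Q)=S(P)$. If $P$ normalizes a subgroup $K$, then $(k_*K)(P)=k_*C_K(P)$, and the quotient map $\mathrm{Br}_P$ deletes the terms outside $C_K(P)$.

Summands of permutation $kP$-modules are permutation modules. A $kP$-module $M$ is *endo-permutation* if $\mathrm{End}_k(M)$ is a permutation module. This property is preserved by summands, duals, tensor products, restriction and inflation.

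**(F2) Vertices.** Call an indecomposable summand of a $kR$-module *full* if it has vertex $R$. Let $M$ be an indecomposable $G$-module. If $\mathrm{Res}_RM$ has a full summand, then $R$ lies in a vertex of $M$. If $R$ is a vertex, the full summands of $\mathrm{Res}_RM$ are the $R$-sources of $M$, and their isomorphism classes form one $N_G(R)$-orbit. If $M$ is inflated from $G/Q$ for a normal $p$-subgroup $Q$, its vertices and sources are the preimages and inflations of those for $G/Q$.

**(F3) Clifford theory.** Let $K\trianglelefteq G$.

(a) Let $e$ be a block of $K$, let $T$ be its stabilizer, and let $c$ be the sum of its distinct $G$-conjugates. Induction is an equivalence from $k_*Te$-modules to $k_*Gc$-modules, with inverse $M\mapsto eM$. Corresponding indecomposable modules have a common vertex and source.

(b) Let $X$ be a $G$-stable simple $K$-module. The action of $K$ extends to a map $\rho:G\to\mathrm{GL}(X)$ with
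$$\rho(g)\rho(h)=\alpha(gK,hK)\rho(gh)$$
for a $2$-cocycle $\alpha$ of $G/K$. For any such $\rho$, the map $M'\mapsto X\otimes M'$ is a bijection from the simple $k_{\alpha^{-1}}[G/K]$-modules to the simple $G$-modules lying over $X$. We may take $\alpha$ trivial on any given $p$-subgroup of $G/K$. In particular, if $G/K$ is a $p$-group, there is exactly one simple $G$-module over $X$, and it extends $X$.

## 3. The functors

### Elementary abelian groups

Let $Z$ be an elementary abelian $p$-group. Let $A=k[t_z:1\ne z\in Z]$ be a polynomial ring with fraction field $F$, and regard $k$ as the quotient of $A$ by the variables. Put
$$\xi=\sum_{z\ne1}t_z(z-1)\in AZ,\qquad\text{so that }\ \xi^p=0.$$
For a $kZ$-module $M$, let $\xi$ act on $A\otimes M$, and define
$$\mathcal H(M)=\ker\xi\,/\,\mathrm{im}\,\xi^{p-1},\qquad \Phi_ZM=\big(k\otimes_A\mathcal H(M)^{\vee\vee}\big)^Z,$$
where $(-)^\vee=\mathrm{Hom}_A(-,A)$. This is a $k$-linear functor, and it is the identity if $Z=1$.

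The construction is natural in the pair $(Z,M)$. Suppose that $\varphi:Z\to Z'$ is an isomorphism and that $a:M\to M'$ is a linear map with $a(zm)=\varphi(z)a(m)$. The substitution $t_z\mapsto t_{\varphi(z)}$, together with $a$, intertwines the two operators $\xi$. So $(\varphi,a)$ induces a map $\Phi_ZM\to\Phi_{Z'}M'$, which is linear in $a$ and compatible with composition. Semilinear maps $a$ induce semilinear maps in the same way.

In particular, if $M$ is a module for a group $H$ with $Z\trianglelefteq H$, then $\Phi_ZM$ is an $H/Z$-module. Also, every step of the construction commutes with tensoring by a vector space. Thus
$$\Phi_Z(M\otimes M')=\Phi_Z(M)\otimes M'\quad\text{if $Z$ acts trivially on }M', \tag{2}$$
compatibly with the maps induced by pairs $(\varphi,a\otimes a')$.

Call a nilpotent Jordan block *short* if its size is less than $p$. The rank $r(M)$ of the $A$-module $\mathcal H(M)$ is the number of short blocks of $\xi$ on $F\otimes M$. We claim that
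$$r(M)\le1\quad\Longrightarrow\quad\dim\Phi_ZM=r(M). \tag{3}$$
If $r(M)=0$, then $\mathcal H(M)^\vee=0$. If $r(M)=1$, then $\mathcal H(M)$ modulo torsion is isomorphic to an ideal $I$ of $A$ whose elements have greatest common divisor $1$. By unique factorization, $I^\vee=\{a\in F:aI\subseteq A\}=A$. Hence $k\otimes_A\mathcal H(M)^{\vee\vee}$ is a line, on which the $p$-group $Z$ acts trivially. This proves (3).

**Lemma 1.** *Let $M$ be a $kZ$-module, and put $S=\mathrm{End}_k(M)$.*

(a) *If $M$ is induced from a proper subgroup, then $r(M)=0$, and so $\Phi_ZM=0$.*

(b) *If $M$ is endo-permutation, then $\Phi_Z$ induces an algebra isomorphism $S(Z)\to\mathrm{End}_k(\Phi_ZM)$.*

*Proof.* (a) We may assume that the subgroup $Z_0$ has index $p$. Then $M$ has a filtration whose quotients are all isomorphic to $k[Z/Z_0]=k[x]/(x^p)$. On such a quotient, $\xi$ is multiplication by $\ell x+(\text{higher powers of }x)$, where $\ell$ is a nonzero linear form in the $t_z$. Each quotient therefore becomes free over $F[\xi]/(\xi^p)$, and so does $M$.

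(b) A relative trace from a proper subgroup factors through a module induced from that subgroup. By (a), the functor therefore induces a unital algebra homomorphism $S(Z)\to\mathrm{End}_k(\Phi_ZM)$.

We first recall the standard argument that $S(Z)$ is zero or simple. If $\mathcal B$ is a stable basis of $S$, both sides of the isomorphism $S\otimes S^{\mathrm{op}}\cong\mathrm{End}_k(S)$ have stable bases indexed by $\mathcal B\times\mathcal B$. Taking Brauer quotients gives $S(Z)\otimes S(Z)^{\mathrm{op}}\cong\mathrm{End}_k(S(Z))$. Hence $S(Z)\cong\mathrm{Mat}_m(k)$ for some $m\ge0$, and it suffices to prove that $\dim\Phi_ZM=m$.

Write $1$ as a sum of orthogonal primitive idempotents $i$ of $S^Z$. Exactly $m$ of them have nonzero image in $S(Z)$, and for these $\mathrm{End}_k(iM)(Z)=k$. For the others, $\Phi_Z(iM)=0$. So we may assume that $S(Z)=k$. By (3), we must then show that $r(M)=1$.

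Consider the following two $A$-linear operators on $A\otimes S$:
$$D_0(s)=\sum_z t_z(zsz^{-1}-s),\qquad D(s)=\xi s-s\xi=\sum_z t_z(zs-sz).$$
The first is the operator $\xi$ for the $kZ$-module $S$. This module is the sum of $k$ and of modules induced from proper subgroups. By (a), $D_0$ has exactly one short block over $F$.

We claim that $D$ and $D_0$ have the same Jordan type over $F$. For a monomial $\mu=\prod t_z^{n_z}$, put $[\mu]=\prod z^{n_z}\in Z$. Define a $k$-linear bijection $\sigma$ of $A\otimes S$ by
$$\sigma(\mu\otimes s)=\mu\otimes s[\mu].$$
Since $Z$ is abelian,
$$\sigma D_0(\mu\otimes s)=\sum_z t_z\mu\otimes(zsz^{-1}-s)z[\mu]=D\sigma(\mu\otimes s).$$
Since $Z$ has exponent dividing $p$, the map $\sigma$ is linear over $k[t_z^p:z\neq1]$. It therefore extends to a bijection of $F\otimes S$ that is linear over $F_0=k(t_z^p:z\ne1)$. As $[F:F_0]$ is finite, $\dim_F\ker D^j=\dim_F\ker D_0^j$ for all $j$. This proves the claim.

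Decompose $F\otimes M$ into Jordan blocks $J$ for $\xi$. Each short $J$ gives a $D$-stable summand $\mathrm{End}_F(J)$ of $F\otimes S$. This summand has dimension prime to $p$, so it contributes a short block of $D$. Hence $r(M)\le1$. Finally, $(\dim M)^2=\dim S\equiv1\pmod p$, so $r(M)\ne0$. ∎

### Arbitrary $p$-subgroups

Let $G$ be $p$-solvable. An *admissible series* is a series $k^*=G_0\le\dots\le G_n=G$ of normal subgroups in which each factor is a $p'$-group or an elementary abelian $p$-group. Subgroups, and quotients by normal $p$-subgroups, inherit admissible series.

There is a canonical admissible series: take $G_{i+1}/G_i=O_{p'}(G/G_i)$ if this is nontrivial, and $G_{i+1}/G_i=\Omega_1Z(O_p(G/G_i))$ otherwise. Theorem A refers to this series. For the induction, we allow any admissible series.

For a $p$-subgroup $R$, put $R_i=R\cap G_i$, and define a functor on $kR$-modules by
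$$\boxed{\ \Psi_R=\Phi_{R_n/R_{n-1}}\circ\dots\circ\Phi_{R_2/R_1}\circ\Phi_{R_1}.\ }$$
Each $R_i$ is normal in $N_G(R)$. So if $M$ is a $G$-module, then $\Psi_RM$ is an $N_G(R)/R$-module.

**Lemma 2.**

(a) *The functor $\Psi_R$ kills modules induced from proper subgroups of $R$. Hence it kills relative traces from proper subgroups, and modules with no full summand.*

(b) *If $E$ is an endo-permutation $kR$-module, then $\Psi_R$ induces an isomorphism $\mathrm{End}_k(E)(R)\cong\mathrm{End}_k(\Psi_RE)$. If $E$ is also indecomposable with vertex $R$, then $\dim\Psi_RE=1$.*

(c) *If $M$ is a $G$-module and $a\in(k_*G)^R$, then $\Psi_R$ sends the action of $a$ on $M$ to the action of $\mathrm{Br}_R(a)$ on $\Psi_RM$.*

(d) *Let $K$ be a normal $p'$-subgroup of $G$, and let $e$ be an $R$-stable block of $K$. Extend its simple module $X$ to $KR$. Then $\mathrm{Res}_RX$ is endo-permutation, and $\mathrm{Br}_R(e)$ is a block of $C_K(R)$ with simple module $\Psi_RX$.*

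*Proof.* (a) Let $P$ be a maximal subgroup of $R$, and put $Z=R_1$. If $Z\not\le P$, then $\mathrm{Res}_Z\mathrm{Ind}_P^RM$ is induced from $Z\cap P$, and Lemma 1(a) applies. If $Z\le P$, additivity gives $\Phi_Z\mathrm{Ind}_P^RM=\mathrm{Ind}_{P/Z}^{R/Z}\Phi_ZM$, and we use induction on the length of the series $(R_i)$.

(b) With $Z=R_1$, the isomorphism of Lemma 1(b) is $R/Z$-equivariant. Hence $\Phi_ZE$ is an endo-permutation $k[R/Z]$-module, and we can iterate using (F1). If $E$ is indecomposable with vertex $R$, then $\mathrm{End}_k(E)(R)$ is a nonzero local algebra. Being a matrix algebra, it equals $k$.

(c) The assertion holds for $a\in k_*C_G(R)$ by the definition of the action and linearity. In general, $a-\mathrm{Br}_R(a)$ is a sum of traces from proper subgroups, so (a) applies.

(d) The $kR$-module $\mathrm{End}_k(X)=k_*Ke$ is a summand of the permutation module $k_*K$. By (b) and (c), applied in $KR$, the action of $C_K(R)$ gives an isomorphism
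$$k_*C_K(R)\,\mathrm{Br}_R(e)\cong\mathrm{End}_k(\Psi_RX).$$
This algebra is nonzero by (F1), because $\dim X$ is prime to $p$. ∎

**Remark.** Part (d) realizes the Glauberman correspondent as $\Psi_RX$. Parts (a) and (b) work for any $p$-group $R$ with a characteristic series whose factors are elementary abelian. By naturality, the automorphism group of a pair $(R,E)$ then acts linearly on $\Psi_RE$, lifting its action on $\mathrm{End}_k(E)(R)$. So the lemmas above also prove Dade's splitting theorem over $k$.

## 4. The bijection

For a central idempotent $c$ of $k_*G$, let $\mathcal S(G,c)$ be the following statement.

> Every $M\in\mathrm{Irr}(G,c)$ has endo-permutation sources, and $M\mapsto(R,\Psi_RM)$, with $R$ a vertex of $M$, is a bijection $\mathrm{Irr}(G,c)\to\mathrm{Wgt}(G,c)$.

By naturality, the conjugacy class of $(R,\Psi_RM)$ does not depend on the vertex chosen. By Lemma 2(c), $\mathcal S(G,1)$ implies $\mathcal S(G,c)$ for every $c$.

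We prove $\mathcal S(G,1)$, for every admissible series, by induction on $|G|$. It is trivial if $G$ is a $p'$-group. Otherwise, let $L$ be the first term of the series that is not a $p'$-group, and let $K$ be the preceding term.

Let $e$ be a block of $K$, with simple module $X$ and stabilizer $T$. Let $c$ be the sum of the distinct conjugates of $e$. The distinct idempotents $c$ obtained in this way are orthogonal and have sum $1$. So it suffices to prove $\mathcal S(G,c)$.

### Case 1: $T<G$

By induction, $\mathcal S(T,e)$ holds for the inherited series. For $R\le T$, that series defines the same functor $\Psi_R$ on $kR$-modules.

*Modules.* By (F3)(a), induction is a bijection $\mathrm{Irr}(T,e)\to\mathrm{Irr}(G,c)$ preserving vertices and sources.

*Weights.* For a $p$-subgroup $R$, we have $\mathrm{Br}_R(c)=\sum\mathrm{Br}_R(e')$, where $e'$ runs over the $R$-stable conjugates of $e$. The terms are orthogonal, and by Lemma 2(d) they are blocks of $C_K(R)$. We regard $C_K(R)$ as a normal subgroup of $N_G(R)/R$.

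For a weight $(R,U)$ belonging to $c$, the $e'$ with $\mathrm{Br}_R(e')U\ne0$ therefore form one $N_G(R)$-orbit. Hence each class in $\mathrm{Wgt}(G,c)$ has a representative with $R\le T$ and $\mathrm{Br}_R(e)U\ne0$, and this representative is unique up to $T$-conjugacy. The stabilizer of $\mathrm{Br}_R(e)$ in $N_G(R)$ is $N_T(R)$. So (F3)(a) gives a bijection
$$\mathrm{Wgt}(T,e)\to\mathrm{Wgt}(G,c),\qquad (R,U_0)\mapsto\big(R,\mathrm{Ind}_{N_T(R)/R}^{N_G(R)/R}U_0\big).$$

*Comparison.* Let $M\in\mathrm{Irr}(G,c)$, and let $R$ be a vertex of the $T$-module $eM$. By Lemma 2(c),
$$\Psi_RM=\bigoplus_{e'}\Psi_R(e'M),$$
where $e'={}^ge$ again runs over the $R$-stable conjugates of $e$.

Suppose that $\Psi_R(e'M)\ne0$. By Lemma 2(a) and (F2), $R$ lies in a vertex of the ${}^gT$-module $e'M$. Thus $R={}^{gt}R$ for some $t\in T$, and $e'={}^{gt}e$ is conjugate to $e$ under $N_G(R)$. Consequently
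$$\Psi_RM\cong\mathrm{Ind}_{N_T(R)/R}^{N_G(R)/R}\Psi_R(eM).$$
So $\mathcal S(G,c)$ follows from $\mathcal S(T,e)$.

### Case 2: $T=G$

Here $c=e$. Let $Q$ be a Sylow $p$-subgroup of $L$. It is nontrivial and elementary abelian. Put
$$H=N_G(Q),\quad \bar H=H/Q,\quad C=C_K(Q),\quad f=\mathrm{Br}_Q(e),\quad Y=\Phi_QX=\Psi_QX.$$
The Frattini argument gives $G=KH$. Also $H\cap K=C$, so $H/C\cong G/K$. By Lemma 2(d), $f$ is an $H$-stable block of $C$ with simple module $Y$. We identify $C$ with its image in $\bar H$. By induction, $\mathcal S(\bar H,f)$ holds for the inherited series.

*Modules.* Let $P$ be a Sylow $p$-subgroup of $H$. It contains $Q$ and is a Sylow $p$-subgroup of $G$. Choose $\rho$ and $\alpha$ for $X$ as in (F3)(b), with $\alpha$ trivial on $PK/K$.

For $h\in H$ and $u\in Q$, the operators $\rho(h)\rho(u)\rho(h)^{-1}$ and $\rho(huh^{-1})$ are proportional and unipotent, hence equal. By naturality, conjugation by $h$ on $Q$ and the map $\rho(h)$ together induce an operator $\bar\rho(h)$ on $Y$. The map $\bar\rho$ extends the action of $C$. By linearity, it has the same cocycle $\alpha$ as $\rho$.

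Now apply (F3)(b) to both $\rho$ and $\bar\rho$. As $M'$ runs over the simple $k_{\alpha^{-1}}[G/K]$-modules,
$$M=X\otimes M'\qquad\text{and}\qquad\bar M=Y\otimes M'$$
run bijectively over $\mathrm{Irr}(G,e)$ and $\mathrm{Irr}(H,f)$. The normal $p$-subgroup $Q$ acts trivially on every simple $H$-module, so $\mathrm{Irr}(H,f)=\mathrm{Irr}(\bar H,f)$. Since $Q$ acts trivially on both $\bar M$ and $Y$, it acts trivially on $M'$. By (2), $\bar M=\Phi_QM$. Thus
$$\Phi_Q:\mathrm{Irr}(G,e)\to\mathrm{Irr}(\bar H,f)\quad\text{is a bijection.} \tag{4}$$

*Vertices and sources.* The $kP$-modules $X$ and $Y$ have dimension prime to $p$. Both are endo-permutation, by Lemma 2(d) and the isomorphism $\mathrm{End}_k(Y)\cong\mathrm{End}_k(X)(Q)$. The trivial module is a summand of both $X^*\otimes X$ and $Y^*\otimes Y$. Hence, as $kP$-modules,
$$M\ \text{ is a summand of }\ X\otimes Y^*\otimes\bar M,\qquad \bar M\ \text{ is a summand of }\ Y\otimes X^*\otimes M.$$

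Let $R\le P$. Tensoring preserves relative projectivity, so every full summand of $\mathrm{Res}_RM$ is a summand of $X\otimes Y^*\otimes\bar E$ for some full summand $\bar E$ of $\mathrm{Res}_R\bar M$. The symmetric statement also holds. In particular, one restriction has a full summand if and only if the other does.

By (F2), the $G$-module $M$ and the $H$-module $\bar M$ therefore have a common vertex $R\le P$. This vertex contains $Q$, and $R/Q$ is a vertex of the $\bar H$-module $\bar M$. The sources of $\bar M$ are endo-permutation by induction, so those of $M$ are too.

*Weights.* Let $(R,U)$ be a weight belonging to $e$. We claim that $R\cap L$ is a Sylow $p$-subgroup of $L$.

The group $B=N_{LR}(R)/R$ is normal in $N_G(R)/R$. It contains $C_K(R)$ as a normal subgroup of $p$-power index. A simple summand of $\mathrm{Res}_BU$ is projective and lies over the stable simple $C_K(R)$-module $\Psi_RX$. By (F3)(b) it extends $\Psi_RX$, so its dimension is prime to $p$. Hence $B$ is a $p'$-group. Thus $R$ is a Sylow $p$-subgroup of $N_{LR}(R)$, and therefore of $LR$. The claim follows.

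Each class in $\mathrm{Wgt}(G,e)$ consequently has a representative with $R\cap L=Q$, unique up to $H$-conjugacy. The $p$-subgroups $R$ with $R\cap L=Q$ are exactly those with $Q\le R\le H$. For these we have $N_G(R)\le H$, and so
$$N_G(R)/R=N_{\bar H}(R/Q)/(R/Q).$$
An element $x\in C$ centralizing $R/Q$ satisfies $[x,R]\subseteq Q\cap K=1$. Hence $\mathrm{Br}_{R/Q}(f)=\mathrm{Br}_R(e)$. We obtain a bijection
$$\mathrm{Wgt}(G,e)\to\mathrm{Wgt}(\bar H,f),\qquad(R,U)\mapsto(R/Q,U). \tag{5}$$

*Comparison.* If $Q\le R\le H$, the first nontrivial term of the series $(R_i)$ is $Q$. The subsequent terms, taken modulo $Q$, form the series that $R/Q$ inherits from $\bar H$. So by definition
$$\Psi_R=\Psi_{R/Q}\circ\Phi_Q.$$
The map $M\mapsto(R,\Psi_RM)$ is therefore the composite of (4), the bijection in $\mathcal S(\bar H,f)$, and the inverse of (5). This proves $\mathcal S(G,e)$ and completes the proof of Theorem A(1). ∎

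**Proof of Theorem A(2).** Blocks are preserved by Lemma 2(c). An isomorphism, linear or semilinear, preserves vertices and the canonical series. It commutes with each $\Phi_Z$ by naturality, and hence with $\Omega_G$. ∎

## 5. Multiplicity modules

**Proof of Theorem A(3).** Put $\Lambda=\mathrm{End}_{kR}(M)$. The functor $\Psi_R$ makes $U$ a $\Lambda$-module, and the map $\Lambda\to\mathrm{End}_k(U)$ commutes with conjugation by $N_G(R)$. So $J(\Lambda)U$ is a proper $N_G(R)$-submodule of the simple module $U$. It is therefore zero, and $U$ is a semisimple $\Lambda$-module.

The simple $\Lambda$-modules $V_{E'}$ are indexed by the isomorphism classes of indecomposable summands $E'=iM$ of $\mathrm{Res}_RM$, where $i$ is a primitive idempotent of $\Lambda$. The multiplicity of $V_{E'}$ in $U$ is
$$\dim iU=\dim\Psi_RE'.$$
By Theorem A(1) and Lemma 2(a),(b), this is $1$ if $E'$ is a source and $0$ otherwise.

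Thus $U=\bigoplus V_{E'}$, where the sum runs over the isomorphism classes of $R$-sources. By (F2), $N_G(R)$ permutes these summands transitively. The stabilizer of $W=V_E$ is $N=N_G(R)_E$, and so
$$U\cong\mathrm{Ind}_{N/R}^{N_G(R)/R}W.$$
The $N/R$-module $W$ is simple and projective because $U$ is.

The action of $N$ on $W$ induces the conjugation action on the quotient $\mathrm{End}_k(V_E)$ of $\Lambda$. Hence $nR\mapsto(nk^*R,\ n|_W)$ is a splitting, and under it the multiplicity module $V$ is $W$. Any other splitting differs from this one by a linear character $\theta$ of $N/k^*R$, and turns $V$ into $k_\theta\otimes W$. This gives (1) with $N_0=N$. ∎

The proof also shows that $\dim U$ is the number of full summands in a decomposition of $\mathrm{Res}_RM$. Hence $\dim U\cdot\dim E\le\dim M$, which recovers the dimension inequality of [11] for $p$-solvable groups.

## 6. Fitting block sequences

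This section is not needed for Theorem A. It recovers the third set in [21, Theorem 6.5], using the standard language of Brauer pairs and fusion systems [2].

Let $b$ be a block of the $p$-solvable $k^*$-group $G$. A $b$-Brauer pair $(R,f)$ is *radical* if it is self-centralizing and $O_p(N_G(R,f)/RC_G(R))=1$. A radical pair $(O,f)$ is a *Fitting pair* if $O$ is normal in the fusion system $\mathcal F$ of a maximal pair containing $(O,f)$. These are Puig's definitions, with self-centralizing pointed groups written as Brauer pairs.

For a Fitting pair $(O,f)$, put $I=N_G(O,f)$, and let $X_f$ be the unique simple $OC_G(O)$-module in $f$. Let $G_b$ be its Clifford extension. This is the $k^*$-group with quotient $I/OC_G(O)$ that acts canonically on $\mathrm{Hom}_{OC_G(O)}(X_f,M)$ for every $I$-module $M$. Puig denotes it by $\hat F_{k_*G}(O_\eta)$. By (F3)(b), there is a natural bijection $\mathrm{Irr}(I,f)\cong\mathrm{Irr}(G_b)$.

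A *Fitting block sequence* is a sequence $(G^{(n)},b_n)_{n\geq0}$ in which $G^{(0)}=G$, each $b_n$ is a block of $G^{(n)}$, and $G^{(n+1)}=(G^{(n)})_{b_n}$ for some Fitting pair. Let $\mathrm{Fbs}(G)$ be the set of their conjugacy classes.

**Corollary B.** *There are natural bijections $\mathrm{Irr}(G,b)\cong\mathrm{Irr}(G_b)$ and $\mathrm{Wgt}(G,b)\cong\mathrm{Wgt}(G_b)$. Every Fitting block sequence carries a unique sequence of simple modules, and a unique sequence of classes of weights, linked by these bijections. Their initial terms give natural bijections*
$$\mathrm{Irr}(G)\cong\mathrm{Fbs}(G)\cong\mathrm{Wgt}(G)$$
*whose composite is $\Omega_G$.*

*Proof.* We first show that Fitting pairs exist. Passing to a Clifford correspondent over $O_{p'}(G)$ does not change $\mathcal F$ [2, IV.6]. So for this purpose we may assume that $b$ covers a stable block $e$ of $K=O_{p'}(G)$.

Fong's theorem [16, Theorem 10.20] says that a stable block of the largest normal $p'$-subgroup of a $p$-solvable group is a block of the whole group. For each $p$-subgroup $R$, $p$-solvability gives $O_{p'}(C_G(R))=C_K(R)$. By Lemma 2(d), $\mathrm{Br}_R(e)$ is therefore a block of $C_G(R)$. Hence $b=e$, each $R$ occurs in exactly one $b$-pair, and $\mathcal F$ is the fusion system of $G/K$. By the Hall–Higman lemma, $O_p(G/K)$ contains its centralizer in $G/K$. It is thus normal, centric and radical in $\mathcal F$, and gives a Fitting pair.

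Return to arbitrary $(G,b)$. A normal subgroup of $\mathcal F$ lies in every centric radical subgroup [2, Proposition I.4.5]. So each maximal $b$-pair contains exactly one Fitting pair, and so does each radical pair. In particular, all Fitting pairs of $b$ are conjugate. Fix one, $(O,f)$, with normalizer $I$.

By (F3)(a), $\mathrm{Wgt}(G,b)$ is the set of conjugacy classes of triples $(R,f',U_0)$. Here $(R,f')$ is a $b$-pair, and $U_0$ is a simple projective $N_G(R,f')/R$-module with $f'U_0=U_0$.

The pair in such a triple is radical. Indeed, the restriction of $U_0$ to $RC_G(R)/R$ is semisimple and projective. So the pair is self-centralizing, and the unique simple module $X'$ in $f'$ satisfies $(\dim X')_p=|RC_G(R)/R|_p$. Let $N_1/RC_G(R)$ be a normal $p$-subgroup of $N_G(R,f')/RC_G(R)$. A simple summand of $\mathrm{Res}_{N_1/R}U_0$ is projective and extends $X'$, by (F3)(b). Comparing dimensions gives $N_1=RC_G(R)$.

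Each class of triples thus has a representative with $(O,f)\le(R,f')$. Since a pair contains at most one Fitting pair, this representative is unique up to $I$-conjugacy, and $N_G(R,f')\le I$ for every pair $(R,f')$ containing $(O,f)$. The same triples describe $\mathrm{Wgt}(I,f)$, because the subgroup in any weight of $I$ contains the normal $p$-subgroup $O$. Applying Theorem A twice, we obtain natural bijections
$$\mathrm{Irr}(G,b)\cong\mathrm{Wgt}(G,b)\cong\mathrm{Wgt}(I,f)\cong\mathrm{Irr}(I,f)\cong\mathrm{Irr}(G_b).$$
Transporting the composite by $\Omega_G$ and $\Omega_{G_b}$ gives $\mathrm{Wgt}(G,b)\cong\mathrm{Wgt}(G_b)$.

Finally, $I$ acts on $G_b$ through its full group of inner automorphisms, so $\mathrm{Fbs}(G)=\bigsqcup_b\mathrm{Fbs}(G_b)$. We have $|G_b|<|G|$ unless $|G|=1$, and in that case $\mathrm{Irr}(G)$, $\mathrm{Wgt}(G)$ and $\mathrm{Fbs}(G)$ are singletons. The remaining assertions follow by induction on $|G|$. ∎
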